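\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Grkn{{\rm Gr}_k(\CC^n)}
\newcommand\tS{{\tilde S}}
\newcommand\wt{\operatorname{wt}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\inv{\operatorname{inv}}
\newcommand\val[1]{\langle #1\rangle}
\newcommand\dfn[1]{{\bf #1}}
\newcommand\emp{\varnothing}

\begin{document}
\pagestyle{plain}

\title{The equivariant puzzle rule from one exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Tao proved that the structure constants of the equivariant
cohomology of a Grassmannian are weighted counts of puzzles. We give a short
and direct proof. Each labeled edge is read as a word of length at most two in
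letters $\xi_j,\eta_i$ of square zero. Laying down puzzle pieces then amounts
to moving the $\xi$'s to the left of the $\eta$'s, using a relation that
expresses the identity $x-w=(y_j-y_i)+(x-y_j)+(y_i-w)$.

Beyond the basic properties of Schubert classes, the argument uses only the
Vandermonde determinant and Laplace expansion. It needs no Pieri rule,
tableaux, involutions, degenerations or Yang--Baxter equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Summary of results}\label{sec:intro}

In \cite{KT}, Knutson and Tao extended the puzzle rule of \cite{KTW} to the
$T$-equivariant cohomology of $\Grkn$. Their theorem has since been reproved
using tableaux \cite{Kr}, degenerations \cite{Kn}, and the Yang--Baxter
equation \cite{Z,KZ}. The proof given here attaches an explicit polynomial to
every partly filled puzzle, and checks that the weighted sum of these
polynomials does not change as the puzzles grow. Comparing the beginning of
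this process with its end gives the rule.

\subsection{The puzzle rule for $H^*_T(\Grkn)$.}

Fix $0\le k\le n$ and put $m:=n-k$. As in \cite{KT}, the symbol $\binom nk$
stands for the set of strings $\lambda=\lambda_1\ldots\lambda_n$ with $k$ ones
and $m$ zeroes. Put
\[
\inv(\lambda):=\{(i,j): i<j,\ \lambda_i=1,\ \lambda_j=0\},
\qquad l(\lambda):=|\inv(\lambda)|.
\]
The diagonal torus $T$ acts on $\CC^n$ with weights $y_1,\ldots,y_n$. Its
fixed points on $\Grkn$ are the coordinate planes $\CC^\lambda$, spanned by the
basis vectors in the positions of the ones of $\lambda$. If $F_i$ is the span of
the first $i$ basis vectors, the Schubert variety
\[
X_\lambda:=\{V\in\Grkn:\ \dim(V\cap F_i)\ge\dim(\CC^\lambda\cap F_i)
\text{ for all }i\}
\]
has codimension $l(\lambda)$, and its class in $H^*_T(\Grkn)$ is the
\dfn{Schubert class}\footnote{The flag is chosen so that these are the classes
specified by support, degree and normalization in \cite[\S2.1]{KT}.}
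$\tS_\lambda$. These classes are a basis over $R:=\ZZ[y_1,\ldots,y_n]$, so the
equation $\tS_\lambda\tS_\mu=\sum_\nu c_{\lambda\mu}^\nu\tS_\nu$ defines
\dfn{structure constants} $c_{\lambda\mu}^\nu\in R$.

A \dfn{puzzle} is a tiling of an upward-pointing triangle of side $n$ in the
triangular lattice by the following edge-labeled pieces, with labels agreeing
wherever two pieces meet:
\begin{itemize}
\item the unit triangles labeled $0,0,0$ and $1,1,1$, which may be rotated;
\item the unit rhombus whose labels, clockwise from an acute vertex, are
$0,1,0,1$, which may be rotated;
\item the \dfn{equivariant piece}, a unit rhombus with horizontal short
diagonal, labeled $0$ on its NW and SE edges and $1$ on its NE and SW edges.
\end{itemize}
If the lines drawn SW and SE from the center of an equivariant piece, parallel
to its edges, meet the $i$th and $j$th edges of the South side (so $i<j$), the
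piece has \dfn{weight} $y_j-y_i$. The weight $\wt(P)$ of a puzzle is the product
of the weights of its equivariant pieces. We write $\lambda(P),\mu(P),\nu(P)$
for the strings on the NW, NE and South sides of $P$, each read from left to
right.

\begin{Theorem}[The equivariant puzzle rule {\cite[Theorem 2]{KT}}]
\label{thm:main}
Let $\lambda,\mu\in\binom nk$. Every puzzle with $\lambda(P)=\lambda$ has
$\mu(P),\nu(P)\in\binom nk$, and
\[
\tS_\lambda\,\tS_\mu=\sum_{P:\ \lambda(P)=\lambda,\ \mu(P)=\mu}
\wt(P)\,\tS_{\nu(P)} .
\]
Thus $c_{\lambda\mu}^\nu$ is the total weight of the puzzles with sides
$\lambda,\mu,\nu$.
\end{Theorem}

This formula is positive in the sense of \cite{G}. Setting all $y_i$ to $0$
gives the puzzle rule for ordinary cohomology.

\subsection{One relation in place of the pieces.}

Take noncommuting letters $\xi_1,\xi_2,\ldots$ and $\eta_1,\eta_2,\ldots$, each
of square zero, with $\xi_{n+1}\equiv0$ and with the \dfn{exchange relation}
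\begin{equation}\label{exchange}
\eta_i\,\xi_j\ \equiv\ (y_j-y_i)\,\xi_j\,\eta_i\ +\ \xi_{j+1}\,\eta_i\ +\
\xi_j\,\eta_{i+1}.
\end{equation}
(The precise meaning of $\equiv$ is given in section \ref{sec:words}.) For a
string $\lambda$ of zeroes and ones, of any length, let $\xi^\lambda$ be the
product of the $\xi_j$ with $\lambda_j=0$ in increasing order of $j$. Let
$\eta^\lambda$ be the product of the $\eta_i$ with $\lambda_i=1$ in decreasing
order of $i$. Put $\eta_{[b,a]}:=\eta_b\eta_{b-1}\cdots\eta_a$, which is the
empty word if $b=a-1$. We shall prove that, for $\lambda\in\binom nk$,
\begin{equation}\label{key}
\eta_{[n,1]}\ \xi^\lambda\ \equiv\sum_{P:\ \lambda(P)=\lambda}\wt(P)\
\xi^{\nu(P)}\ \eta_{[n+m,\,n+1]}\ \eta^{\mu(P)} .
\end{equation}
The left side turns out to be a generating function for all the products
$\tS_\lambda\tS_\mu$, and theorem \ref{thm:main} follows by comparing
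coefficients.

\smallskip
{\em Example.} For $\lambda=010$, the relations give
\[
\eta_3\eta_2\eta_1\,\xi_1\xi_3\equiv
\xi_1\xi_3\,\eta_5\eta_4\,\big(\eta_3+(y_3-y_2)\eta_2\big)
+\xi_2\xi_3\,\eta_5\eta_4\,\big(\eta_2+(y_3-y_1)\eta_1\big).
\]
The four terms are the four puzzles with NW side $010$. Collecting the terms
that end in $\eta_3$, $\eta_2$ and $\eta_1$, we read off
\[
\tS_{010}\tS_{001}=\tS_{010},\quad
\tS_{010}\tS_{010}=(y_3-y_2)\tS_{010}+\tS_{100},\quad
\tS_{010}\tS_{100}=(y_3-y_1)\tS_{100}.
\]

All the geometry is in section \ref{sec:classes}, where we derive the familiar
determinantal formula for Schubert classes. Section \ref{sec:words} assigns a
polynomial to each word, verifies the relations, and evaluates the words
occurring in \eqref{key}. Section \ref{sec:puzzles} proves \eqref{key} and
then the theorem. Section \ref{sec:compare} compares the argument with the
earlier ones.

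Two of the ideas used here have known sources. The plan of attaching an object to
the boundary path of a partly filled puzzle, and following it one cell at a
time, is that of Vakil \cite{V} and Knutson \cite{Kn}, whose objects are
varieties. At $y=0$, and up to signs and indexing, relation \eqref{exchange} is
the one in Kontsevich and Soibelman's cohomological Hall algebra of the $A_2$
quiver \cite[\S2.8]{KS}. What we believe to be new is the dictionary
\eqref{dictionary} between edge labels and words, and the proof that results.

\section{Schubert classes as determinants}\label{sec:classes}

We halve cohomological degrees, so that $\deg y_i=1$, and write
$\alpha|_\sigma\in R$ for the restriction of a class $\alpha$ to the fixed
point $\CC^\sigma$. Restriction is a homomorphism of $R$-algebras. We use three
textbook facts (see \cite{AF}).
\begin{itemize}
\item[(a)] The $\tS_\lambda$ form an $R$-basis of $H^*_T(\Grkn)$, and
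$\deg\tS_\lambda=l(\lambda)$.
\item[(b)] If $\sigma\ne\lambda$ and $l(\sigma)\le l(\lambda)$, then
$\tS_\lambda|_\sigma=0$, because $\CC^\sigma\notin X_\lambda$. Also
$\tS_\lambda|_\lambda=\prod_{(i,j)\in\inv(\lambda)}(y_j-y_i)$, the product of
the normal weights to $X_\lambda$ at $\CC^\lambda$.
\item[(c)] Let $f\in R[x_1,\ldots,x_m]$ be symmetric in $x$ and homogeneous in
$(x,y)$. Evaluating $f$ on the Chern roots of the tautological quotient bundle
gives a class of the same degree, whose restriction to $\CC^\sigma$ is
$f(y_\sigma)$. Here $y_\sigma$ is the list of the $y_j$ with $\sigma_j=0$, in
increasing order of $j$.
\end{itemize}
If $\alpha=\sum a_\rho\tS_\rho$ is nonzero, and $l(\rho)$ is minimal subject to
$a_\rho\ne0$, then $\alpha|_\rho\ne0$ by (b). Hence a class is determined by its
restrictions. A class of degree $d$ involves only $\tS_\rho$ with
$l(\rho)\le d$, so it is determined by its restrictions to the $\sigma$ with
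$l(\sigma)\le d$.

Set $y_l:=0$ for $l>n$, and define
\[
e_j(t):=(t-y_1)\cdots(t-y_{j-1})\qquad(j\ge1).
\]
For $J=\{j_1<\cdots<j_m\}$ let
$A_J(x):=\det\big(e_{j_q}(x_p)\big)_{p,q=1}^m$. We write $A_\lambda$ when $J$ is
the set of positions of the zeroes of $\lambda$. Since $e_j$ is monic of degree
$j-1$, the determinant $A_{\{1,\ldots,m\}}(x)$ is the Vandermonde product
$\Delta(x):=\prod_{p<q}(x_q-x_p)$.

The ratios $A_\lambda/\Delta$ are the factorial Schur functions \cite{Ma}. The
next lemma is well known, and we include its proof, which uses the vanishing
argument of \cite{O,MS}.

\begin{Lemma}\label{lem:det}
For $\lambda,\sigma\in\binom nk$ we have
$\tS_\lambda|_\sigma=A_\lambda(y_\sigma)/\Delta(y_\sigma)$.
\end{Lemma}

\begin{proof}
Let the zeroes of $\lambda$ be at $j_1<\cdots<j_m$, and those of $\sigma$ at
$s_1<\cdots<s_m$. The ratio $A_\lambda/\Delta$ is a symmetric polynomial,
homogeneous of degree $\sum_p(j_p-p)=l(\lambda)$. By (c) it defines a class of
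that degree. To identify this class with $\tS_\lambda$, it suffices to prove the
formula when $l(\sigma)\le l(\lambda)$. Note that $e_j(y_s)=0$ for $s<j$.

If $\sigma\ne\lambda$, then $s_p<j_p$ for some $p$. The matrix defining
$A_\lambda(y_\sigma)$ vanishes in rows $1,\ldots,p$ of columns $p,\ldots,m$, so
it is singular. If $\sigma=\lambda$, the matrix is triangular, with determinant
$\prod_p\prod_{i<j_p}(y_{j_p}-y_i)$. Division by $\Delta(y_\lambda)$ removes the
factors with $\lambda_i=0$ and leaves the product over $\inv(\lambda)$. Both
answers agree with (b).
\end{proof}

\section{Words and their values}\label{sec:words}

From now on fix $\sigma\in\binom nk$ and put $(x_1,\ldots,x_m):=y_\sigma$. Thus
\begin{equation}\label{vanish}
e_j(x_p)=0\qquad\text{for all $j>n$ and all $p$.}
\end{equation}
Let $w_1,\ldots,w_n$ be indeterminates, and put
\[
\bar e_i(t):=(y_1-t)\cdots(y_{i-1}-t)=(-1)^{i-1}e_i(t).
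\]

\subsection{The exchange relation.}

Let $U$ be a word containing exactly $m$ letters $\xi$ and $n$ letters $\eta$.
Count the $\xi$'s from the left and the $\eta$'s from the right, and let the
$p$th $\xi$ be $\xi_{j_p}$ and the $q$th $\eta$ be $\eta_{i_q}$. Define the
\dfn{value} of $U$ to be
\[
\val U:=\operatorname{Alt}\bigg(\ \prod_{p=1}^m e_{j_p}(x_p)\ \prod_{q=1}^n
\bar e_{i_q}(w_q)
\prod_{\substack{(p,q):\text{ the $q$th $\eta$ is}\\
\text{left of the $p$th $\xi$}}}(x_p-w_q)\bigg)\ \in R[w_1,\ldots,w_n],
\]
where
$\operatorname{Alt} f:=\sum_{\pi\in S_m,\,\tau\in S_n}\sgn(\pi)\sgn(\tau)\,
f(x_{\pi(1)},\ldots,x_{\pi(m)};w_{\tau(1)},\ldots,w_{\tau(n)})$.
Give all other words the value $0$, and extend $R$-linearly.

For $R$-linear combinations $E,E'$ of words, write $E\equiv E'$ if
$\val{UEU'}=\val{UE'U'}$ for all words $U,U'$. Such congruences can be added,
scaled, and multiplied on either side by any word.

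\begin{Lemma}\label{lem:rel}
For all $i,j\ge1$, the exchange relation \eqref{exchange} holds, and
\[
\xi_j\xi_j\equiv0,\qquad \eta_i\eta_i\equiv0,\qquad \xi_{n+1}\equiv0 .
\]
\end{Lemma}

\begin{proof}
All terms of \eqref{exchange} have one $\xi$ and one $\eta$, so throughout we
need only consider words with $m$ letters $\xi$ and $n$ letters $\eta$.

If such a word has two equal adjacent letters, the product inside
$\operatorname{Alt}$ is symmetric in the two corresponding variables, so the
value is $0$. If it contains $\xi_{n+1}$, the value is $0$ by \eqref{vanish}.

In a word $U\eta_i\xi_jU'$, let $w$ and $x$ be the variables of the two
displayed letters. Its product differs from that of $U\xi_j\eta_iU'$ only by
the extra factor
\[
x-w=(y_j-y_i)+(x-y_j)+(y_i-w).
\]
Since $(x-y_j)e_j(x)=e_{j+1}(x)$ and $(y_i-w)\bar e_i(w)=\bar e_{i+1}(w)$, the
three summands give the three terms of \eqref{exchange}.
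\end{proof}

Multiply \eqref{exchange} by $\eta_i$ on the right, by $\xi_j$ on the left, or
by both. Discarding the terms that contain a square, we get
\begin{equation}\label{cubic}
\eta_i\xi_j\eta_i\equiv\xi_j\eta_{i+1}\eta_i,\qquad
\xi_j\eta_i\xi_j\equiv\xi_j\xi_{j+1}\eta_i,\qquad
\xi_j\eta_i\xi_j\eta_i\equiv0 .
\end{equation}

\subsection{The two sides of \eqref{key}.}

For $I=\{i_1<\cdots<i_n\}$ let
$B_I:=\det\big(\bar e_{i_r}(w_q)\big)_{q,r=1}^n$. The products
$\bar e_{a_1}(w_1)\cdots\bar e_{a_n}(w_n)$ form an $R$-basis of
$R[w_1,\ldots,w_n]$, and different $B_I$ involve disjoint nonempty sets of these
products. Hence the $B_I$ are linearly independent over $R$. For
$\mu\in\binom nk$, write $B_\mu$ for $B_I$ with
$I=\{i:\mu_i=1\}\cup\{n+1,\ldots,n+m\}$.

\begin{Lemma}\label{lem:ends}
For $\lambda,\mu,\nu\in\binom nk$ we have
\begin{align}
\val{\xi^\nu\,\eta_{[n+m,\,n+1]}\,\eta^\mu}
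&=\Delta(x)\ \tS_\nu|_\sigma\ B_\mu, \label{end}\\
\val{\eta_{[n,1]}\,\xi^\lambda}
&=\Delta(x)\sum_{\rho\in\binom nk}\tS_\lambda|_\sigma\ \tS_\rho|_\sigma\ B_\rho .
\label{start}
\end{align}
\end{Lemma}

\begin{proof}
In the first word no $\eta$ is left of a $\xi$. Its value is therefore
$A_\nu(x)B_\mu$, and lemma \ref{lem:det} gives \eqref{end}.

In the second word every $\eta$ is left of every $\xi$. The product
$\Pi:=\prod_{p,q}(x_p-w_q)$ is symmetric in $x$ and in $w$, so the value is
\[
A_\lambda(x)\,B_{\{1,\ldots,n\}}\,\Pi
=\tS_\lambda|_\sigma\cdot\Delta(x)\,B_{\{1,\ldots,n\}}\,\Pi .
\]
Now put $(t_1,\ldots,t_{n+m}):=(w_1,\ldots,w_n,x_1,\ldots,x_m)$, and expand the
Vandermonde determinant
$\det\big(e_j(t_r)\big)_{r,j=1}^{n+m}=\Delta(w)\Delta(x)\Pi$ along its first $n$
rows. Let $\epsilon(I):=\prod_{i\in I}(-1)^{i-1}$. The minor in those rows and
the columns $I$ is $\epsilon(I)B_I$, and its sign in the expansion is
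$\epsilon(I)\epsilon(\{1,\ldots,n\})$. Since
$\Delta(w)=\epsilon(\{1,\ldots,n\})B_{\{1,\ldots,n\}}$, all signs cancel, and
we obtain\footnote{This is the dual Cauchy identity for factorial Schur
functions \cite[(6.17)]{Ma}, with its usual proof.}
\[
\Delta(x)\,B_{\{1,\ldots,n\}}\,\Pi
=\sum_{\substack{I\sqcup J=\{1,\ldots,n+m\}\\ |J|=m}}A_J(x)\,B_I .
\]
By \eqref{vanish}, only sets $J\subseteq\{1,\ldots,n\}$ contribute. So the
right side is $\sum_\rho A_\rho(x)B_\rho$, and lemma \ref{lem:det} gives
\eqref{start}.
\end{proof}

\section{Partial puzzles: the proof of \eqref{key}}\label{sec:puzzles}

\subsection{Cells, and the word of an edge.}

As is customary, cut each non-equivariant rhombus along its short diagonal, and
give the new edge a third label\footnote{It is called $10$ in \cite{KZ} and $R$
in \cite{Kn}.} $*$. The pieces are now the equivariant piece and the unit
triangles whose labels, read clockwise from any edge, are
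\begin{equation}\label{triangles}
(0,0,0),\quad(1,1,1),\quad(1,0,*),\quad(0,*,1),\quad(*,1,0).
\end{equation}
We read an upward triangle in the order (NW, NE, S), and a downward one in the
order (SE, SW, N). Two triangles sharing a $*$ edge always glue to a rhombus
piece. So puzzles are the same as tilings by the new pieces with no $*$ on the
boundary.

For $1\le i\le j\le n+1$, let $v(i,j)$ be the vertex reached from the SW corner
by $i-1$ steps East and $j-i$ steps NE. The slanted lattice lines cut the big
triangle into \dfn{cells} $(i,j)$, $1\le i\le j\le n$, where cell $(i,j)$ has
West corner $v(i,j)$; see figure \ref{fig:cells}. Cell $(i,i)$ is the triangle
on the $i$th South edge. For $i<j$ the cell is a rhombus. In a puzzle it holds
either two triangles (weight $1$) or an equivariant piece (weight $y_j-y_i$).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x={(1.15cm,0cm)},y={(0.575cm,0.996cm)}]
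\fill[black!12] (0,0)--(2,0)--(2,1)--(1,2)--(1,3)--(0,4)--cycle;
\draw (0,0)--(4,0);
\foreach \a in {0,1,2,3} \draw (\a,0)--(\a,4-\a);
\foreach \a in {1,2,3,4} \draw (\a,0)--(0,\a);
\draw[line width=2pt] (0,0)--(2,0)--(2,1)--(1,2)--(1,3)--(0,4);
\foreach \a in {1,2,3,4} \node at (\a-0.667,0.333) {\scriptsize $\a\a$};
\foreach \a/\b in {1/2,1/3,1/4,2/3,2/4,3/4}
  \node at (\a-0.5,\b-\a) {\scriptsize $\a\b$};
\draw (5.5,2) node[left] {\small $v(i,j)$}
  -- (5.5,3.4) node[above] {\small $v(i,j+1)$}
  -- (6.9,2) node[right] {\small $v(i+1,j+1)$}
  -- (6.9,0.6) node[below] {\small $v(i+1,j)$} -- cycle;
\draw[line width=2pt] (6.9,0.6)--(5.5,2)--(5.5,3.4);
\end{tikzpicture}
\caption{Left: the cells for $n=4$, with the frontier just before cell $(2,4)$
is filled. Right: the corners of cell $(i,j)$.}
\label{fig:cells}
\end{figure}

To a labeled slanted edge whose {\em western} endpoint is $v(i,j)$ we attach a
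\dfn{word} as follows, where $\emp$ is the empty word:
\begin{equation}\label{dictionary}
\renewcommand\arraystretch{1.2}
\begin{array}{c|ccc}
\text{label}&0&1&*\\ \hline
\text{edge }\diagup&\xi_j&\emp&\xi_j\eta_i\\
\text{edge }\diagdown&\emp&\eta_i&\xi_j\eta_i
\end{array}
\end{equation}
We write $[NW]$, $[SW]$, $[NE]$, $[SE]$ for the words of the edges of cell
$(i,j)$. The western endpoints of these edges are $v(i,j)$, $v(i,j)$,
$v(i,j+1)$, $v(i+1,j)$ respectively.

\subsection{Filling one cell.}

\begin{Lemma}[Rhombi]\label{lem:rhombus}
Let $i<j$, and fix labels on the SW and NW edges of cell $(i,j)$. Then
\[
[SW]\,[NW]\equiv\sum\wt\cdot[SE]\,[NE],
\]
where the sum is over the fillings of the cell with these two labels, and $\wt$
is the weight of the filling.
\end{Lemma}

\begin{proof}
By \eqref{triangles}, an upward triangle with NW label $0$, $1$, $*$ has its
horizontal label in $\{0,1\}$, $\{1,*\}$, $\{0\}$ respectively. A downward
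triangle with SW label $0$, $1$, $*$ has its horizontal label in $\{0,*\}$,
$\{0,1\}$, $\{1\}$ respectively. Matching these, and adding the equivariant
piece (the first filling in the sixth row), gives the complete list:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|r@{\ }l}
(SW,NW)&(SE,NE)&\multicolumn{2}{c}{\text{assertion}}\\ \hline
(0,0)&(0,0)&\emp\cdot\xi_j&=\xi_j\cdot\emp\\
(0,1)&(1,0)&\emp\cdot\emp&=\emp\cdot\emp\\
(1,1)&(1,1)&\eta_i\cdot\emp&=\emp\cdot\eta_i\\
(0,*)&(0,1)&\emp\cdot\xi_j\eta_i&=\xi_j\cdot\eta_i\\
(*,1)&(0,1)&\xi_j\eta_i\cdot\emp&=\xi_j\cdot\eta_i\\ \hline
(1,0)&(0,1),(1,*),(*,0)&\eta_i\cdot\xi_j&\equiv
(y_j-y_i)\,\xi_j\eta_i+\xi_{j+1}\eta_i+\xi_j\eta_{i+1}\\ \hline
(1,*)&(*,1)&\eta_i\cdot\xi_j\eta_i&\equiv\xi_j\eta_{i+1}\cdot\eta_i\\
(*,0)&(0,*)&\xi_j\eta_i\cdot\xi_j&\equiv\xi_j\cdot\xi_{j+1}\eta_i\\
(*,*)&\text{none}&\xi_j\eta_i\cdot\xi_j\eta_i&\equiv0
\end{array}
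\]
In the first five rows the two sides are the same word. The sixth row is
\eqref{exchange}, and the last three are \eqref{cubic}.
\end{proof}

The South edges are recorded collectively. For a string $\nu$ of zeroes and
ones, of length $t\le n$ and with $z$ zeroes, put
\[
Z(\nu):=\xi^\nu\,\eta_{[n+z,\,t+1]} .
\]
We write $\nu s$ for $\nu$ with the label $s$ appended.

\begin{Lemma}[Triangles]\label{lem:triangle}
Fix a label on the NW edge of cell $(i,i)$, and a string $\nu$ of zeroes and
ones of length $i-1$. Then
\[
Z(\nu)\,[NW]\equiv\sum Z(\nu s)\,[NE],
\]
where the sum is over the fillings of the cell with this NW label and with South
label $s\ne*$.
\end{Lemma}

\begin{proof}
Let $\nu$ have $z$ zeroes. We have
\[
Z(\nu)=Z(\nu1)\,\eta_i\qquad\text{and}\qquad
Z(\nu1)\,\xi_i\eta_{i+1}\equiv Z(\nu0).
\]
The first holds by definition, as $i\le n+z$. For the second, move $\xi_i$ to
the left through $\eta_{[n+z,\,i+1]}$, using
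$\eta_l\xi_i\eta_l\equiv\xi_i\eta_{l+1}\eta_l$ from \eqref{cubic} for
$l=i+1,\ldots,n+z$ in turn. The three cases are now:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|l}
NW&(NE,s)&\\ \hline
1&(1,1)&Z(\nu)=Z(\nu1)\,\eta_i\\
0&(*,1),(0,0)&Z(\nu)\,\xi_i=Z(\nu1)\,\eta_i\xi_i
\equiv Z(\nu1)\,\xi_{i+1}\eta_i+Z(\nu0)\\
{*}&(1,0)&Z(\nu)\,\xi_i\eta_i\equiv Z(\nu0)\,\eta_i
\end{array}
\]
The second row uses \eqref{exchange} with $j=i$, where the coefficient
$y_j-y_i$ vanishes. The third is the second multiplied on the right by $\eta_i$.
\end{proof}

Observe that in each row of these two tables, all the words have the same number
of $\xi$'s and the same number of $\eta$'s.

\subsection{Filling the whole triangle.}

\begin{Proposition}\label{prop:key}
Let $\lambda\in\binom nk$. Every puzzle with $\lambda(P)=\lambda$ has
$\mu(P),\nu(P)\in\binom nk$, and \eqref{key} holds.
\end{Proposition}

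\begin{proof}
Label the NW side by $\lambda$, and order the cells lexicographically:
\[
(1,1),(1,2),\ldots,(1,n),\ (2,2),\ldots,(2,n),\ \ldots,\ (n,n).
\]
A \dfn{partial puzzle} at stage $r$ is a filling of the first $r$ cells, with
matching labels and with no $*$ on the South side. We allow $*$ on the NE side
for now. Its weight is the product of the weights of its cells.

Its \dfn{frontier} is the path from the SW corner to the top corner which
bounds, on the South and East, the union of the NW side and the filled cells
(figure \ref{fig:cells}). The frontier runs East along the South edges filled
so far, which spell some string $\nu$, and then climbs along slanted edges. The
\dfn{word} of the partial puzzle is $Z(\nu)$ followed by the words of these
slanted edges, from bottom to top. Let $W_r$ be the sum, over the partial
puzzles at stage $r$, of weight times word. At stage $0$ the frontier is the NW
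side, so $W_0=\eta_{[n,1]}\,\xi^\lambda$.

Suppose the next cell is a rhombus. Its edges already labeled are its SW and NW
edges, which are consecutive on the frontier. Filling it replaces them by its SE
and NE edges, in that order. Suppose instead that the next cell is a triangle.
Its only edge already labeled is its NW edge, the first slanted edge of the
frontier. Filling it replaces this by its South and NE edges. So lemmas
\ref{lem:rhombus} and \ref{lem:triangle} show that $W_r\equiv W_{r+1}$ at every
stage.

At the last stage the frontier is the South side followed by the NE side. The
edges of the latter have western endpoints $v(n,n+1),\ldots,v(1,n+1)$, in that
order. If one of them is labeled $*$, the word contains $\xi_{n+1}\equiv0$. The
remaining partial puzzles are exactly the puzzles $P$ with $\lambda(P)=\lambda$.
The word of such a $P$ is
\[
\xi^{\nu(P)}\ \eta_{[n+z,\,n+1]}\ \eta^{\mu(P)},
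\]
where $z$ is the number of zeroes of $\nu(P)$. No step changes the number of
$\xi$'s or of $\eta$'s, so this word has $m$ of the former and $n$ of the
latter. Hence $z=m$, and $\mu(P)$ has $n-m=k$ ones. Both claims follow.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}.]
Take values in \eqref{key}, apply lemma \ref{lem:ends}, and cancel
$\Delta(x)\ne0$:
\[
\sum_{\mu\in\binom nk}\tS_\lambda|_\sigma\ \tS_\mu|_\sigma\ B_\mu
=\sum_{P:\ \lambda(P)=\lambda}\wt(P)\ \tS_{\nu(P)}|_\sigma\ B_{\mu(P)} .
\]
The $B_\mu$ are linearly independent over $R$. Comparing coefficients of $B_\mu$
shows that the two sides of the formula in theorem \ref{thm:main} have the same
restriction to $\CC^\sigma$. Since $\sigma$ was arbitrary, they are equal.
\end{proof}

\section{The earlier proofs}\label{sec:compare}

We close by indicating, for each of the earlier approaches, what is shared with
it and what has been removed.

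\subsection{Recurrences.}

Knutson and Tao \cite{KT}, building on Molev and Sagan \cite{MS}, characterize
the $c_{\lambda\mu}^\nu$ by a recurrence that comes from the equivariant Pieri
rule. They verify it for puzzles by propagating gashes of unbounded length,
together with two flux computations and a separate analysis of the base case.
None of these steps has a counterpart above.

Their induction also divides by differences of the $y_i$, so it cannot be run at
$y=0$. Our computation can. Take the $x_p$ to be indeterminates modulo $x_p^n$,
so that \eqref{vanish} still holds, and omit the appeals to lemma
\ref{lem:det}. The result is
$(A_\lambda/\Delta)\,A_\mu=\sum_P A_{\nu(P)}$ modulo $(x_1^n,\ldots,x_m^n)$,
summed over the puzzles without equivariant pieces whose upper sides are
$\lambda,\mu$. This is the ordinary puzzle rule for Schur polynomials.

\subsection{The Yang--Baxter equation.}

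The shortest earlier route known to us is the one introduced by Zinn-Justin
\cite{Z} and developed by Knutson and Zinn-Justin \cite{KZ}. The matrices for
the Grassmannian case are written out in \cite[\S3]{HKZ}. One supplements the
puzzle pieces with further $R$-matrices. One then needs Yang--Baxter equations,
which are identities between $27\times27$ matrices, and an identity between
$81\times9$ matrices for two adjacent South triangles. These are either checked
directly or deduced from representation theory. Finally one expresses the
restrictions $\tS_\lambda|_\sigma$ by wiring diagrams, slides such a diagram
through the puzzle, and treats a special boundary separately.

Here nothing has to be moved through a puzzle, so no configuration larger than
one cell is ever examined. The whole local verification consists of the two
tables in section \ref{sec:puzzles}, and every row of them follows from
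\eqref{exchange} and the vanishing of squares. The Yang--Baxter method does
reach $K$-theory and some other flag manifolds, about which we claim nothing.

\subsection{Tableaux.}

Kreiman \cite{Kr} also works with the determinants $A_J$. He extends
Stembridge's proof \cite{St} of the Littlewood--Richardson rule to obtain a
tableau rule, found independently by Molev \cite{Mo}. To arrive at puzzles he
needs involutions of Bender--Knuth type on decorated tableaux, a criterion for
discarding terms of weight zero, and a weight-preserving bijection. In our
argument the only cancellation is that of two equal adjacent letters, and the
surviving terms are indexed by puzzles from the start.

\subsection{Degenerations, and shuffle products.}

Knutson's proof \cite{Kn}, which extends Vakil's geometric rule \cite{V}, is the
closest in outline. Our order of filling the cells is the mirror image of
theirs. They attach a subvariety of the Grassmannian to each admissible labeled
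path, and the work lies in determining the components and multiplicities of its
degeneration. We attach the value of a word instead. This makes sense for every
labeling, and the analysis of the degeneration is replaced by lemma
\ref{lem:rel}. Up to signs and Vandermonde factors, that value is a shuffle
product of Feigin--Odesskii type, as in \cite[\S2.4]{KS}, but no theorem about
such products has been used.

\end{document}
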